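# A short proof of the Johnstone–Onatski theorem on testing in spiked models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnstone and Onatski proved that, in six rank-one spiked models, the eigenvalue log likelihood ratio converges below the phase transition to a Gaussian process with logarithmic covariance. We give a short real-variable proof of the full theorem, treating the six models together. The spike is seen only through one diagonal entry of a matrix. Given the eigenvalues, a local limit theorem for independent variables determines the density of that entry. We need no hypergeometric asymptotics or contour integrals, and we do not assume a central limit theorem for eigenvalues.

## 1. The theorem

Let $p\le\min(n_1,n_2)$, $n=n_1+n_2$ and $c_i=p/n_i$. Suppose that $p\to\infty$ with $c_1\to\gamma_1\in(0,1)$ and $c_2\to\gamma_2\in(0,1]$. By invariance we take the noise covariance to be $I$ and the spike direction to be $e_1$. For a spike $\theta\ge0$, the observations $\Lambda=(\lambda_1,\dots,\lambda_p)$ in the six models of [JO] are as follows.

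* **SMD:** the eigenvalues of $\theta e_1e_1^\top+G/\sqrt p$, where $G$ is a GOE matrix with off-diagonal variance 1.
* **PCA, REG$_0$:** the eigenvalues of $H$, where $n_1H$ is Wishart $W_p(n_1,I+\theta e_1e_1^\top)$, respectively noncentral Wishart $W_p(n_1,I,n_1\theta e_1e_1^\top)$.
* **SigD, REG:** the roots of $\det(H-\lambda(E+n_1H/n_2))=0$. Here $H$ is as in PCA, respectively REG$_0$, and $n_2E\sim W_p(n_2,I)$ is independent of $H$.
* **CCA:** $n_2/n_1$ times the squared sample canonical correlations from $n$ observations of jointly Gaussian centred vectors in $\mathbb R^p$ and $\mathbb R^{n_1}$. One squared population canonical correlation is $n_1\theta/(n_1\theta+n)$ and the others are zero.

Let $L(\theta)$ be the likelihood ratio of $\Lambda$ for $\theta$ against $0$. Put
$$r=\sqrt{c_1+c_2-c_1c_2},\qquad \rho=\lim r,\qquad l=1+(1+\theta)c_2/c_1 .$$
The first three rows of the following table enter the theorem, and the last three enter the proof.

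| | SMD | PCA, REG$_0$ | SigD, REG, CCA |
|---|---|---|---|
| $\bar\theta$ | $1$ | $\sqrt{\gamma_1}$ | $(\rho+\gamma_2)/(1-\gamma_2)$ |
| $\delta_p(\theta)$ | $\theta$ | $\theta/\sqrt{c_1}$ | $\theta r/(c_1l)$ |
| $z_0(\theta)$ | $\theta+1/\theta$ | $(1+\theta)(\theta+c_1)/\theta$ | $(1+\theta)(\theta+c_1)/(\theta l)$ |
| $\mu$ | $0$ | $1$ | $c_1/(c_1+c_2)$ |
| $s$ | $1$ | $\sqrt{c_1}$ | $c_1^2/(r(c_1+c_2))$ |
| $V(x)$ | $1$ | $1+\sqrt{c_1}\,x$ | $(r+c_1x)(r-c_2x)/(c_1+c_2)$ |

In the last column, $\bar\theta=\infty$ if $\gamma_2=1$. The function $\delta=\lim\delta_p$ is increasing, and $\delta(\theta)<1$ exactly when $\theta<\bar\theta$.

Let $F_{\mathbf c}$ be the semicircle, Marchenko–Pastur or scaled Wachter law with parameters $c_1,c_2$ (see (4) below). Set
$$\Delta_p(\theta)=\sum_j\log(z_0(\theta)-\lambda_j)-p\int\log(z_0(\theta)-\lambda)\,dF_{\mathbf c}(\lambda),$$
with $\Delta_p(\theta)=0$ if $\theta=0$ or $z_0(\theta)\le\max_j\lambda_j$.

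**Theorem** ([JO, Theorems 11 and 12]). *Fix $0<T<\bar\theta$. Under the null hypothesis, the following hold in each of the six models.*

*(a) Uniformly in $\theta\in[0,T]$,*
$$\log L(\theta)=-\tfrac12\Delta_p(\theta)+\tfrac12\log(1-\delta_p(\theta)^2)+o_P(1).$$

*(b) The process $\log L$ converges weakly in $C[0,T]$ to a Gaussian process $\mathcal L$ with*
$$\mathbb E\mathcal L(\theta)=\tfrac14\log(1-\delta(\theta)^2),\qquad \operatorname{Cov}(\mathcal L(\theta),\mathcal L(\theta'))=-\tfrac12\log(1-\delta(\theta)\delta(\theta')).$$

Mutual contiguity and the subcritical power envelope follow from (b) by Le Cam's lemmas, as in [JO].

### Previous proofs

Onatski, Moreira and Hallin [OMH1] proved the PCA case by steepest descent. Baik and Lee [BL] used that method for the spherical Sherrington–Kirkpatrick model, whose partition function is, up to a deterministic factor, the SMD likelihood ratio.

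Guionnet and Maïda [GM] obtained second-order asymptotics of exponential spherical integrals by a Gaussian change of measure. This approach was applied to PCA in [OMH2]. For additive spiked models there are also second-moment [BM] and cavity [EKJ] proofs of asymptotic normality, and recent universality results [CHL, CL]. These works do not cover SigD, REG or CCA.

To my knowledge, the only previous proof for all six models is that of [JO]. It combines:

* James's matrix hypergeometric densities and the contour formula of [DJ];
* new uniform complex asymptotics for ${}_1F_1$ and ${}_2F_1$;
* an extension of Laplace's method, with model-specific contours and tail estimates;
* three separate central limit theorems for linear spectral statistics.

### What is new

The proof below uses none of these ingredients. Its main point is that, for one diagonal entry $X$, the ratio of the conditional density given $\Lambda$ to the unconditional density has a single asymptotic form in all the null ensembles (Lemma 4). The alternative then matters only through a law of large numbers for $X$. A monotone likelihood ratio inequality controls the tails uniformly in $\theta$.

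From random matrix theory we use only the null eigenvalue densities and the first-order limits of the spectrum and its edges. They are stated in Section 3.

Several tools are borrowed. The density of a ratio is computed as in Geary [G] and Daniels [D], and the Gaussian tilt is the one used in [GM]. The kernel $V(x)/Q_x$ below is that of the free exponential families of Bryc and Ismail [BI]. Lemma 3 is a loop-equation argument in the spirit of Johansson [J] and Lambert, Ledoux and Webb [LLW]. We prove everything we need from these methods.

## 2. Reduction to one entry

Throughout, $g$ is a standard Gaussian vector in $\mathbb R^p$, independent of $\Lambda$.

**Lemma 1.** *In each model there is a symmetric random matrix $M$ with eigenvalues $\Lambda$ and the following properties. Let $X=(M_{11}-\mu)/s$, let $f_\theta$ be its density, and let $\ell_\theta=f_\theta/f_0$.*

1. *$L(\theta)=\mathbb E_0[\ell_\theta(X)\mid\Lambda]$. Under the null, given $\Lambda$, the entry $M_{11}$ is distributed as $\sum_j\lambda_jg_j^2/|g|^2$.*
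2. *For every $\eta>0$, $\ \sup_{\theta\le T}\mathbb P_\theta(|X-\delta_p(\theta)|>\eta)\to0$.*
3. *If $\theta\le\theta'$, then $\ell_{\theta'}/\ell_\theta$ is nondecreasing.*

*Proof.* For SMD let $M$ be the observed matrix. Only the entry $M_{11}\sim N(\theta,2/p)$ depends on $\theta$, and the GOE is orthogonally invariant. All three claims follow.

The other models have a data matrix $Z$ with $p$ columns. Columns $2,\dots,p$ are standard Gaussian and independent of everything else. Only the first column $Z_1$ carries the spike.

For PCA and REG$_0$, $Z$ has $n_1$ rows, and we take $M=Z^\top Z/n_1$. By rotation invariance, the law of $M$ given $Z_1$ depends only on $|Z_1|^2=n_1M_{11}$.

For SigD, REG and CCA, $Z$ has $n$ rows, and the $\lambda_j$ solve
$$\det\big((n_2/n_1)Z^\top PZ-\lambda Z^\top Z\big)=0 .$$
Here $P$ projects onto the first $n_1$ coordinates or, for CCA, onto the column space of the second data matrix. Let $U$ be the Gram–Schmidt orthonormalisation of $Z$, and take $M=(n_2/n_1)U^\top PU$. This matrix is unchanged if we rotate $Z$ and $P$ together, or multiply $Z_1$ by a positive number. So its law given $(Z_1,P)$ depends only on $|PZ_1|^2/|Z_1|^2=(n_1/n_2)M_{11}$.

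In every case, the law of $M$ given $M_{11}$ is therefore free of $\theta$. Hence the likelihood ratio of $M$ is $\ell_\theta(X)$, and that of $\Lambda$ is its conditional expectation. Under the null, $M$ is orthogonally invariant (in the last three models, because $U$ is a uniform frame independent of $P$). This proves claim 1.

The entry $M_{11}$ equals $\xi/n_1$ or $(n_2/n_1)\,\xi/(\xi+\zeta)$, where $\zeta\sim\chi^2_{n_2}$ is independent of $\xi$. Given an auxiliary variable $w$, the variable $\xi$ is noncentral $\chi^2_{n_1}$ with noncentrality $n_1\theta w$, where
$$w=1\ \ (\mathrm{REG}_0,\ \mathrm{REG}),\qquad w\sim\chi^2_n/n\ \ (\mathrm{CCA}),\qquad w\sim\chi^2_{n_1}/n_1\ \ (\mathrm{PCA},\ \mathrm{SigD}).$$
For CCA, this follows by conditioning on the second data matrix and scaling $Z_1$ to unit residual variance. For PCA and SigD, moment generating functions show that the mixture is $(1+\theta)\chi^2_{n_1}$, as required.

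Thus $\xi/n_1$ has mean $1+\theta$ and variance $O(1/p)$, uniformly in $\theta\le T$. So $M_{11}$ concentrates at $1+\theta$ or $(1+\theta)/l$, respectively. Both values equal $\mu+s\delta_p(\theta)$, which proves claim 2.

Finally, $\xi\sim\chi^2_{n_1+2N}$, where $N$ is Poisson with mean $n_1\theta w/2$ given $w$. Unconditionally $N$ is Poisson or negative binomial. Raising the first shape parameter of a gamma or beta density by $k$ multiplies it by a constant times the $k$th power of its argument. So the likelihood ratio at $M_{11}=m$ has the form
$$\alpha(\theta)\sum_{k\ge0}d_k\,(y(\theta)m)^k,\tag{1}$$
with $d_k>0$, with $\alpha$ and $y\ge0$ continuous, and with $y$ increasing. Claim 3 follows because $t\mapsto\log\sum_k d_ke^{kt}$ is increasing and convex. ∎

By (1), the formula for $L$ in claim 1 is continuous in $(\theta,\Lambda)$. It is therefore the version used in [JO].

## 3. The null ensembles

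**From now on we replace each $\lambda_j$ by $(\lambda_j-\mu)/s$.** Probabilities without a subscript refer to the null. Write
$$V(x)=\kappa+ax+bx^2 .$$
In every column of the table, $\kappa=1+b$ and $\frac12\le\kappa\le1$. The interval $\mathcal I=\{V>0\}$ contains $(-1,1)$, since $c_1\le1$ and $r\ge\max(c_1,c_2)$.

### Classical facts

The density $f_0$ is an affinely rescaled normal, gamma or beta density on $\mathcal I$. Differentiation and Stirling's formula give
$$(Vf_0)'(x)=-\tfrac p2\,xf_0(x),\qquad f_0(0)\sim\sqrt{p/(4\pi\kappa)}.\tag{2}$$
For example, in the beta case $Vf_0\propto(r+c_1x)^{n_1/2}(r-c_2x)^{n_2/2}$.

The GOE, Wishart and matrix beta eigenvalue densities ([AGZ, §2.5], [M, Ch. 3]) all take the form
$$\varpi(\Lambda)\propto\prod_{i<j}|\lambda_i-\lambda_j|\ \prod_if_0(\lambda_i)V(\lambda_i)^{-(p-1)/2}\qquad\text{on }\mathcal I^p.\tag{3}$$

In the new coordinates, $F_{\mathbf c}$ is the mean-zero probability law
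$$dF(\lambda)=\frac{\sqrt{4\kappa^2-(\lambda-a)^2}}{2\pi V(\lambda)}\,d\lambda,\qquad|\lambda-a|\le2\kappa.\tag{4}$$
It converges to the law $F_\infty$ obtained by replacing $c_i$ with $\gamma_i$. We use the following first-order result.

> **(LLN)** In probability, the empirical distribution of $\Lambda$ converges weakly to $F_\infty$, and the extreme eigenvalues converge to the endpoints of its support.

See [BS2] for the GOE and Wishart cases, and [W] for the empirical distribution in the beta case. For the beta edges, apply [BS1, Theorem 1.1 and its corollary] to $E^{-1}H$ and $H^{-1}E$. If $\gamma_2=1$, the upper edge is the limiting endpoint of $\mathcal I$, so only the lower edge needs this argument.

### Three integrals

For $|x|<1$ define
$$Q_x(\lambda)=V(x)-x(\lambda-x)=\kappa(1+x^2)-x(\lambda-a),\qquad h_x(\lambda)=\frac{\lambda-x}{Q_x(\lambda)}.$$
On the support of $F$ we have $Q_x\ge\kappa(1-|x|)^2$.

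Below, $V$ and $V'$ without an argument are evaluated at $x$. Since $V-xV'-x^2=\kappa(1-x^2)$, we have
$$\frac V{Q_x}=1+xh_x,\qquad V\,\partial_x\log\frac{Q_x}V=x-\kappa(1-x^2)h_x.\tag{5}$$

**Lemma 2.** *For $|x|,|y|<1$,*
$$\int\frac{V(\lambda)}{Q_x(\lambda)Q_y(\lambda)}\,dF=\frac1{1-xy},\qquad\int h_x\,dF=0,\qquad\int h_x^2\,dF=\frac1{\kappa(1-x^2)}.$$

*Proof.* Put $\lambda=a+2\kappa\cos\phi$ with $0\le\phi\le\pi$. Then
$$V(\lambda)\,dF=\frac{2\kappa^2}\pi\sin^2\phi\,d\phi,\qquad \frac{\kappa\sin\phi}{Q_x(\lambda)}=\sum_{k\ge0}x^k\sin((k+1)\phi).$$
Orthogonality of the sines gives the first formula.

Expanding $V(\lambda)$ about $x$ and using the first identity in (5) gives
$$xV(\lambda)/Q_x=x-b(\lambda-x)+(x^2+xV'+bV)\,h_x .$$
The left side integrates to $\kappa x$, by the first formula with $y=0$. So does $x-b(\lambda-x)$. Hence $(x^2+xV'+bV)\int h_x\,dF=0$. The polynomial factor has leading coefficient $\kappa^2\ne0$, so the second formula follows by continuity.

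Finally, (5) gives $V\partial_xh_x=-1-(2x+V')h_x+\kappa(1-x^2)h_x^2$. Integrating and using the second formula gives the third. ∎

Define
$$\Delta(x)=\sum_j\log Q_x(\lambda_j)-p\int\log Q_x\,dF,\qquad B(x)=\sum_jh_x(\lambda_j).$$
For $x\ne0$ we have $Q_x(\lambda)=x(z-\lambda)$ with $z=x+V(x)/x$. At $x=\delta_p(\theta)$ the table gives $\mu+sz=z_0(\theta)$. Thus $\Delta_p(\theta)=\Delta(\delta_p(\theta))$ whenever the right side is defined.

By (5) and Lemma 2,
$$\Delta(0)=0,\qquad\Delta'(x)=-\frac{\kappa(1-x^2)}V\,B(x).\tag{6}$$
Likewise, $\int\log(Q_x/V)\,dF$ vanishes at $0$ and has derivative $x/V$. Comparison with (2) yields the exact identity
$$\prod_j\Big(\frac{Q_x(\lambda_j)}V\Big)^{-1/2}=e^{-\Delta(x)/2}\,\frac{Vf_0(x)}{\kappa f_0(0)}.\tag{7}$$

### Localisation

Fix $\tau\in(\delta(T),1)$ and let $J=[-\tau,\tau]$. Choose a compact interval $\Omega$, containing the support of $F_\infty$ in its interior, on which $Q_x$ is bounded away from zero for $x\in J$ and large $p$.

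By (LLN), $\Lambda\in\Omega^p$ with probability tending to one. Pathwise statements below refer to this event, and off it we set $\Delta=B=0$. Constants $C$ do not depend on $p$ or on $x,y\in J$.

Also by (LLN), $p^{-1}\sum_j\varphi(\lambda_j)-\int\varphi\,dF\to0$ in probability, uniformly over any uniformly bounded, uniformly Lipschitz family of functions on $\Omega$. So the three formulas of Lemma 2 hold for empirical averages up to $o_P(1)$, uniformly in $x,y\in J$. In the same way,
$$\varepsilon_p:=p^{-1}\sup_J\,(|B|+|B'|)=o_P(1).\tag{8}$$

## 4. The Gaussian limit

**Lemma 3.** *We have $\int_JB^2=O_P(1)$. The process $\Delta$ converges weakly in $C(J)$ to a Gaussian process with mean $\frac12\log(1-x^2)$ and covariance $-2\log(1-xy)$.*

*Proof.* **Integration by parts.** Write $V_i=V(\lambda_i)$, $Q_i=Q_x(\lambda_i)$ and $\partial_i=\partial/\partial\lambda_i$. Define
$$D_x=\frac2p\sum_i\frac{V_i}{Q_i}\,\partial_i,\qquad Y(x)=\frac2{p\,\varpi}\sum_i\partial_i\Big(\varpi\frac{V_i}{Q_i}\Big).$$
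As a function of $\lambda_i$, the product $\varpi V_i$ is absolutely continuous. At a finite endpoint of $\mathcal I$ it vanishes to order $(n_k-p+1)/2>0$, with $k=1$ or $2$. Hence, for smooth $\Phi$ supported in $\Omega^p$,
$$\mathbb E[Y(x)\Phi]=-\mathbb E[D_x\Phi].\tag{9}$$

To compute $Y$, put $V_{ij}=V_i+\frac12V'(\lambda_i)(\lambda_j-\lambda_i)$. Since $V$ is quadratic,
$$V_{ij}=V+\tfrac12V'\cdot(\lambda_i+\lambda_j-2x)+b(\lambda_i-x)(\lambda_j-x),$$
which is symmetric in $i,j$. By (2) and (3),
$$\frac1\varpi\,\partial_i\Big(\varpi\frac{V_i}{Q_i}\Big)=-\frac{p\lambda_i}{2Q_i}+\frac{xV_i}{Q_i^2}+\sum_{j\ne i}\frac{V_{ij}}{(\lambda_i-\lambda_j)Q_i}.$$
Sum over $i$ and symmetrise, using $Q_i^{-1}-Q_j^{-1}=x(\lambda_i-\lambda_j)/(Q_iQ_j)$. This gives
$$Y(x)=-\sum_i\frac{\lambda_i}{Q_i}+\frac xp\sum_{i,j}\frac{V_{ij}}{Q_iQ_j}+\frac xp\sum_i\frac{V_i}{Q_i^2}.$$
By (5), $A:=\sum_iQ_i^{-1}=(p+xB)/V$. The first sum above is $B+xA$, and the double sum is $VA^2+V'AB+bB^2$. Substituting and using (6), we obtain
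$$Y(x)=\Delta'(x)+\frac{x(x^2+xV'+bV)}V\,\frac{B(x)^2}p+\frac xp\sum_i\frac{V_i}{Q_i^2}.\tag{10}$$

**Tightness.** Let $\chi=\prod_j\chi_0(\lambda_j)$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, is supported in $\Omega$, and equals 1 near the support of $F_\infty$. Then $|D_x\chi|\le C$. With probability tending to one, $\chi=1$ and $D_x\chi=0$ for all $x\in J$.

On $\Omega^p$ we have $|B|\le Cp$. So (10) gives $|\partial_iY(x)|\le C$, and hence $|D_xY(x)|\le C$. Taking $\Phi=\chi^2Y(x)$ in (9) yields
$$\mathbb E[\chi^2Y(x)^2]\le C+C\,\mathbb E[\chi^2Y(x)^2]^{1/2}.$$
Thus $\mathbb E[\chi^2Y(x)^2]\le C$, and $\int_JY^2=O_P(1)$.

By (6) and (8), the middle term of (10) is at most $C\varepsilon_p|\Delta'(x)|$ in absolute value. The last term is bounded. Therefore $\int_J(\Delta')^2=O_P(1)$, and so $\int_JB^2=O_P(1)$. Since $\Delta(0)=0$, the Cauchy–Schwarz inequality and the Arzelà–Ascoli theorem show that $\Delta$ is tight in $C(J)$.

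**The limit.** Put $W(y)=\int_0^yY(x)\,dx$. Integrating (10) and using Lemma 2 gives, uniformly on $J$,
$$\Delta(y)=W(y)+\tfrac12\log(1-y^2)+o_P(1).\tag{11}$$
Differentiating (10) in $\lambda_i$ and then integrating in $x$ gives
$$\partial_iW(y)=-y/Q_y(\lambda_i)+O(\varepsilon_p+1/p).$$
So $D_xW(y)$ is bounded on $\Omega^p$, and by Lemma 2,
$$D_xW(y)=-\frac{2y}{1-xy}+o_P(1)=\partial_x\big[2\log(1-xy)\big]+o_P(1),\tag{12}$$
uniformly in $x,y\in J$.

Fix finitely many points $x_k\in J$ and real numbers $u_k$. Set
$$S=\sum_ku_kW(x_k),\qquad v=-2\sum_{k,m}u_ku_m\log(1-x_kx_m),\qquad\psi_p(t)=\mathbb E[\chi e^{itS}].$$
By (9), (12) and bounded convergence,
$$\psi_p'(t)=-i\sum_ku_k\int_0^{x_k}\mathbb E\big[D_x(\chi e^{itS})\big]\,dx=-tv\,\psi_p(t)+o(1),$$
locally uniformly in $t$. Since $\psi_p(0)\to1$, it follows that $\psi_p(t)\to e^{-vt^2/2}$. Hence $S$ converges in law to $N(0,v)$. Together with (11) and tightness, this proves the lemma. ∎

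## 5. The density of the entry given the spectrum

By Lemma 1, the null law of $X$ given $\Lambda$ is that of $\sum_j\lambda_jg_j^2/|g|^2$. The $\lambda_j$ are almost surely distinct, so this law has a density $f(x\mid\Lambda)$. Put
$$K(x)=\sqrt{1-x^2}\;e^{-\Delta(x)/2}.$$

**Lemma 4.** *For a suitable version of the density, uniformly in $x\in J$,*
$$f(x\mid\Lambda)=f_0(x)\,K(x)\,(1+o_P(1)).$$

*Proof.* **A local limit theorem.** Consider a deterministic triangular array with
$$|h_j|\le C,\qquad \sum_{j\le p}h_j=o(\sqrt p),\qquad p^{-1}\sum_{j\le p}h_j^2\to\sigma^2>0 .$$
The characteristic function of $p^{-1/2}\sum_j h_jg_j^2$ is $\prod_j(1-2ith_j/\sqrt p)^{-1/2}$, which tends to $e^{-\sigma^2t^2}$.

For some $c>0$ and all large $p$, at least $cp$ of the $h_j^2$ exceed $\sigma^2/2$. Once $cp\ge4$, the modulus of the characteristic function is therefore at most
$$(1+2\sigma^2t^2/p)^{-cp/4}\le(1+c\sigma^2t^2/2)^{-1}.$$
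By Fourier inversion and dominated convergence, the sum has a continuous density whose value at $0$ tends to $(4\pi\sigma^2)^{-1/2}$.

We apply this conditionally on $\Lambda$, with $h_j=h_x(\lambda_j)$. By Lemma 3 and (8),
$$\sup_JB^2\le\frac1{|J|}\int_JB^2+2\int_J|BB'|=o_P(p).$$
Also $p^{-1}\sum_jh_x(\lambda_j)^2=1/(\kappa(1-x^2))+o_P(1)$ uniformly on $J$. Let $q_x$ be the conditional density of $p^{-1/2}\sum_jh_x(\lambda_j)g_j^2$. Then
$$q_x(0)=\sqrt{\kappa(1-x^2)/(4\pi)}\;(1+o_P(1))\qquad\text{uniformly on }J.\tag{13}$$
For the uniformity, pass to subsequences along which the two preceding estimates hold almost surely, and apply the deterministic statement along arbitrary convergent sequences $x_p\in J$.

**An exact formula.** Fix $\Lambda$ and let
$$S_x=\sum_j(\lambda_j-x)g_j^2=|g|^2(X-x).$$
Here $|g|^2\sim\chi^2_p$ is independent of $X$, and $\mathbb E|g|^{-2}=1/(p-2)$. At every Lebesgue point $x$ of $f(\cdot\mid\Lambda)$, conditioning on $|g|$ and using dominated convergence gives
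$$f(x\mid\Lambda)=(p-2)\lim_{\eta\downarrow0}\frac{\mathbb P(|S_x|\le\eta\mid\Lambda)}{2\eta}.$$

Now tilt the law of $g$ by $\exp(xS_x/(2V))$. The $g_j$ remain independent centred Gaussians, now with variances $V/Q_x(\lambda_j)$. So the tilted density of $S_x$ at $0$ is $q_x(0)/(V\sqrt p)$. The tilting factor equals 1 at $S_x=0$, and its expectation is the left side of (7). Therefore, for almost every $x\in J$,
$$f(x\mid\Lambda)=(p-2)\,e^{-\Delta(x)/2}\,\frac{Vf_0(x)}{\kappa f_0(0)}\cdot\frac{q_x(0)}{V\sqrt p}.$$
Inserting (13) and the value of $f_0(0)$ from (2) proves the lemma. ∎

## 6. Proof of the theorem

By Lemma 1,
$$L(\theta)=\int\ell_\theta(x)f(x\mid\Lambda)\,dx .$$
We split the integral into the parts outside and inside $J$.

**Outside $J$.** By Lemma 1(2), both $\mathbb P_0(X\in J)$ and $\mathbb P_T(X\in J)$ tend to 1. Take $p$ large enough that both exceed $1/2$. For $\theta\le T$ and $y\in J$, Lemma 1(3) gives
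$$\ell_\theta(x)\le\ell_\theta(y)\quad(x<-\tau),\qquad \ell_\theta(x)\ell_T(y)\le\ell_T(x)\ell_\theta(y)\quad(x>\tau).$$
Integrating against $f_0(y)\,dy$ over $J$ shows that $\ell_\theta\le2+2\ell_T$ outside $J$. Hence
$$\mathbb E_0\sup_{\theta\le T}\int_{J^c}\ell_\theta(x)f(x\mid\Lambda)\,dx\le2\,\mathbb P_0(X\notin J)+2\,\mathbb P_T(X\notin J)\to0 .$$

**Inside $J$.** Lemma 4 now gives, uniformly in $\theta\le T$,
$$L(\theta)=(1+o_P(1))\int_JK(x)f_\theta(x)\,dx+o_P(1).$$
Let $\omega_K$ be the modulus of continuity of $K$ on $J$. For small $\eta>0$ and large $p$,
$$\Big|\int_JKf_\theta-K(\delta_p(\theta))\Big|\le\omega_K(\eta)+2\sup_JK\cdot\mathbb P_\theta(|X-\delta_p(\theta)|>\eta).$$
By Lemma 3, both $K$ and $1/K$ are tight in $C(J)$. Let $p\to\infty$ and then $\eta\to0$, using Lemma 1(2). We obtain
$$L(\theta)=K(\delta_p(\theta))\,(1+o_P(1))\qquad\text{uniformly on }[0,T].\tag{14}$$
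This is part (a).

By Lemma 3, $\log K$ converges weakly in $C(J)$ to a Gaussian process with mean $\frac14\log(1-x^2)$ and covariance $-\frac12\log(1-xy)$. Since $\delta_p\to\delta$ uniformly on $[0,T]$, part (b) follows from (14). ∎

**Remark.** Johnstone and Onatski found by calculation that models sharing a null distribution also share a saddle point, and noted that they lacked an explanation. Formula (14) supplies one. The function $K$ depends only on the null ensemble, and the alternative only selects the point $\delta_p(\theta)$ at which the diagonal entry concentrates.

## References

[AGZ] G. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[BI] W. Bryc and M. Ismail, Approximation operators, exponential, q-exponential, and free exponential families, arXiv:math/0512224.

[BL] J. Baik and J. O. Lee, Fluctuations of the free energy of the spherical Sherrington–Kirkpatrick model, *J. Stat. Phys.* 165 (2016).

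[BM] D. Banerjee and Z. Ma, Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models, arXiv:1804.00567.

[BS1] Z. D. Bai and J. W. Silverstein, No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices, *Ann. Probab.* 26 (1998).

[BS2] Z. D. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[CHL] H. Choo, Y. Han and J. O. Lee, Universality of the fluctuations of the free energy in generalized Sherrington–Kirkpatrick models and the log likelihood ratio in spiked Wigner models, arXiv:2605.07050.

[CL] H. Choo and J. O. Lee, Free energy and fluctuations of generalized bipartite Sherrington–Kirkpatrick models and generalized Hopfield models, arXiv:2610.29055.

[D] H. E. Daniels, Saddlepoint approximations in statistics, *Ann. Math. Statist.* 25 (1954).

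[DJ] P. Dharmawansa and I. M. Johnstone, Joint density of eigenvalues in spiked multivariate models, *Stat* 3 (2014).

[EKJ] A. El Alaoui, F. Krzakala and M. I. Jordan, Fundamental limits of detection in the spiked Wigner model, *Ann. Statist.* 48 (2020).

[G] R. C. Geary, Extension of a theorem by Harald Cramér on the frequency distribution of the quotient of two variables, *J. Roy. Statist. Soc.* 107 (1944).

[GM] A. Guionnet and M. Maïda, A Fourier view on the R-transform and related asymptotics of spherical integrals, *J. Funct. Anal.* 222 (2005).

[J] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).

[JO] I. M. Johnstone and A. Onatski, Testing in high-dimensional spiked models, *Ann. Statist.* 48 (2020). Theorem numbers refer to arXiv:1509.07269.

[LLW] G. Lambert, M. Ledoux and C. Webb, Quantitative normal approximation of linear statistics of β-ensembles, *Ann. Probab.* 47 (2019).

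[M] R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.

[OMH1] A. Onatski, M. J. Moreira and M. Hallin, Asymptotic power of sphericity tests for high-dimensional data, *Ann. Statist.* 41 (2013).

[OMH2] A. Onatski, M. J. Moreira and M. Hallin, Signal detection in high dimension: the multispiked case, *Ann. Statist.* 42 (2014).

[W] K. W. Wachter, The limiting empirical measure of multiple discriminant ratios, *Ann. Statist.* 8 (1980).
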